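\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gen}{\langle i\rangle}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
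\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Punctual Hilbert schemes for quotient surface singularities:\\ the smoothable component as a quiver moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite subgroup $\Gamma\subset\GL(2,\CC)$ and every $n\geq1$, we prove that the smoothable component of the Hilbert scheme of $n$ points on $\CC^2/\Gamma$ is normal with rational singularities. We identify it with a moduli scheme for the framed McKay quiver, resolve it by an equivariant Hilbert scheme, and characterise its points by finitely many rank conditions. This extends results known for canonical surface singularities to all log terminal ones. We also show that normality can fail for the other components, and that it can fail for the smoothable component if the singularity is only rational and log canonical.
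\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma\subset\GL(2,\CC)$ be a finite subgroup, and put $R=\CC[x,y]$ and $X=\CC^2/\Gamma=\Spec R^\Gamma$. We assume throughout that $\Gamma$ is \emph{small}, that is, it acts freely away from the origin. By the Chevalley--Shephard--Todd theorem, this places no restriction on $X$. The \emph{smoothable component} $\Hilb^{[n]}_{\sm}(X)$ of the Hilbert scheme $\Hilb^{[n]}(X)$ is the closure of the locus of $n$ distinct nonsingular points. It is a variety of dimension $2n$, and the ideals that it parametrises are called \emph{smoothable}.

Write $n\Gamma\text{-}\Hilb(\CC^2)$ for the scheme of $\Gamma$-invariant ideals $J\subset R$ with $R/J\cong\CC[\Gamma]^{\oplus n}$ as a representation. Taking invariants defines a morphism
\begin{equation}\label{eqn:f}
 f\colon n\Gamma\text{-}\Hilb(\CC^2)\longrightarrow\Hilb^{[n]}(X),\qquad J\longmapsto J^\Gamma,
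\end{equation}
between schemes that are projective over $\Sym^n(X)$.

For trivial $\Gamma$, the Hilbert scheme is nonsingular and irreducible by Fogarty~\cite{Fog}. For $\Gamma\subset\SL(2,\CC)$ it is irreducible by Zheng~\cite{Zhe}. In that case Craw, Gammelgaard, Gyenge and Szendr\H{o}i~\cite{CGGS} identified its reduced subscheme with a Nakajima quiver variety. They deduced that it is normal with symplectic, hence rational, singularities, and that $f$ is its unique projective symplectic resolution. Craw and Yamagishi~\cite{CY} recently closed a gap in that argument, extended the statements on singularities to all surfaces with canonical singularities, and proved reducedness for $n\leq7$. Outside $\SL(2,\CC)$, the symplectic geometry behind these results is not available, and the Hilbert scheme can be reducible \cite{MP,Zhe}.

We show that the smoothable component nevertheless behaves well for every $\Gamma$. Given an ideal $I\subset R^\Gamma$, let $\widehat I\subset R$ be the largest $\Gamma$-invariant ideal whose invariant part is $I$. It exists because $IR$ is such an ideal and taking invariants commutes with sums.

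\begin{thm}\label{thm:main}
Let $\Gamma\subset\GL(2,\CC)$ be a small finite subgroup, let $X=\CC^2/\Gamma$, and let $n\geq1$.
\begin{enumerate}
\item[(i)] The variety $\Hilb^{[n]}_{\sm}(X)$ is normal and has rational singularities.
\item[(ii)] The morphism \eqref{eqn:f} is a projective resolution of $\Hilb^{[n]}_{\sm}(X)$. The canonical bundle of its source is relatively globally generated, so this resolution is a relative minimal model.
\item[(iii)] The GIT quotient $\mathfrak M_{\theta_0}$ for the framed McKay quiver, defined in Section~\ref{sec:quiver}, is isomorphic with its natural scheme structure to $\Hilb^{[n]}_{\sm}(X)$.
\item[(iv)] An ideal $I\subset R^\Gamma$ of colength $n$ is smoothable if and only if every irreducible representation $\rho$ of $\Gamma$ occurs in $R/\widehat I$ with multiplicity at most $n\dim\rho$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:global}
Let $S$ be an irreducible quasi-projective complex surface with quotient (equivalently, log terminal) singularities. For all $n\geq1$, the variety $\Hilb^{[n]}_{\sm}(S)$ is normal and Cohen--Macaulay with rational singularities.
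\end{cor}

Two stronger statements suggest themselves. One could ask for the same conclusion for every irreducible component. Since $\Hilb^{[1]}(S)=S$, one could also ask whether it is enough for $S$ to have rational singularities. Both statements are false.

\begin{prop}\label{prop:limits}
\begin{enumerate}
\item[(i)] If $\Gamma$ is the group of scalars of order $d\geq4$, then $\Hilb^{[3]}(\CC^2/\Gamma)_{\rm red}$ has an irreducible component that is not normal.
\item[(ii)] There is a surface $S$ with one singular point, which is rational and log canonical, such that $\Hilb^{[2]}_{\sm}(S)$ is not normal.
\end{enumerate}
\end{prop}

We do not decide whether the conclusion of Corollary~\ref{cor:global} characterises quotient singularities, nor whether the whole scheme $\Hilb^{[n]}(X)$ is reduced.

The proof of Theorem~\ref{thm:main} computes $Rf_*\cO$ from the Koszul complex of the relations of the framed McKay quiver. We remove the unstable locus one stratum at a time, using the weight argument in Teleman's quantization theorem~\cite{Tel}; see Halpern-Leistner~\cite{HL} for derived versions. A stratum contributes no cohomology if the Euler form is positive on its destabilising quotient. Positivity of an Euler form plays a similar role in Sutar's work on Dynkin quivers~\cite{Sut}. The obstacle here is that the Euler form is in general indefinite. The main new ingredient, proved in Appendix~\ref{sec:app}, is a stability condition for which the form is positive on every semistable module without invariants.

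\smallskip
\noindent\textbf{Notation.} We work over $\CC$. Put $H=n\Gamma\text{-}\Hilb(\CC^2)$ and $Y=\Hilb^{[n]}_{\sm}(X)$. We write $K(\Gamma)$ for the representation ring, and $\hom$ and $\ext^k$ for the dimensions of $\Hom$ and $\Ext^k$.

\section{Moduli spaces for the framed McKay quiver}\label{sec:quiver}

Let $L\subset R$ be the span of $x$ and $y$. A \emph{quiver representation} is a finite-dimensional representation $M$ of $\Gamma$ with an equivariant map $B\colon L\otimes M\to M$, which we view as a pair of operators $B_x,B_y$. Splitting $M$ into isotypical components turns this into a representation of the McKay quiver. We call $M$ a \emph{module} if $B_x$ and $B_y$ commute, so that $M$ is a $\Gamma$-equivariant $R$-module. Put $\tau M=\wedge^2L\otimes M$. For modules $M,N$, the groups $\Ext^k(M,N)$ are computed by the Koszul complex
\[
\Hom_\Gamma(M,N)\longrightarrow\Hom_\Gamma(L\otimes M,N)\longrightarrow\Hom_\Gamma(\tau M,N),
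\]
where $\Hom_\Gamma$ denotes equivariant linear maps. Dualising gives Serre duality
\begin{equation}\label{eqn:Serre}
\Ext^k(M,N)\cong\Ext^{2-k}(N,\tau M)^*.
\end{equation}
The alternating sum of the dimensions of the three terms is the \emph{Euler form} on $K(\Gamma)$:
\begin{equation}\label{eqn:Euler}
\chi(M,N)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\overline{\det(1-\gamma|_L)\tr(\gamma|_M)}\,\tr(\gamma|_N).
\end{equation}

Fix $V=\CC[\Gamma]^{\oplus n}$, and note that $\chi(V,-)=0$. The reductive group $G=\Aut_\Gamma(V)$, with Lie algebra $\fg$, acts on
\[
\MM=\Hom_\Gamma(L\otimes V,V)\oplus V^\Gamma\oplus\Hom_\Gamma(\tau V,\CC)
\qquad\text{and}\qquad
\EE=\Hom_\Gamma(\tau V,V).
\]
A point $(B,i,j)\in\MM$ is a representation of the \emph{framed McKay quiver}. This quiver has an extra vertex $\infty$, an arrow $i$ from $\infty$ to the vertex $0$ of the trivial representation, and an arrow $j$ with head $\infty$. The relations are given by the $G$-equivariant map
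\[
\mu\colon\MM\longrightarrow\EE,\qquad \mu(B,i,j)=[B_x,B_y]+ij.
\]
For $\Gamma\subset\SL(2,\CC)$ this is the usual moment map.

Let $\gen\subset V$ be the quiver subrepresentation generated by $i$, and call $(B,i,j)$ \emph{cyclic} if $\gen=V$. At any closed point of $\mu^{-1}(0)$, the map $j$ vanishes on $\gen$ by \cite[Proposition~2.7]{Nak}, so $\gen$ is a module.

Define $\mathfrak M_{\theta_0}$ to be the GIT quotient of the scheme $\mu^{-1}(0)$ by $G$ for the character $\theta_0=\det V^\Gamma$. By King's criterion~\cite{King}, a point is $\theta_0$-semistable exactly when $V^\Gamma\subset\gen$.

\begin{lem}\label{lem:complex}
For cyclic points $(B,i,0)$ and $(B',i',0)$ of $\mu^{-1}(0)$, the maps
\begin{align*}
d_0&\colon\fg\to\MM, & \xi&\mapsto(\xi B-B'\xi,\ \xi i,\ 0),\\
d_1&\colon\MM\to\EE, & (D,a,b)&\mapsto D_xB_y+B'_xD_y-D_yB_x-B'_yD_x+i'b
\end{align*}
form a complex in which $d_0$ is injective and $d_1$ is surjective.
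\end{lem}

\begin{proof}
The identity $d_1d_0=0$ follows from $[B_x,B_y]=[B'_x,B'_y]=0$. An element of $\ker d_0$ is a module map that kills the generator $i$, so it is zero. Under the trace pairing, an element of the annihilator of the image of $d_1$ is a module map $(V,B')\to\tau(V,B)$ that kills $i'$, so it is zero too.
\end{proof}

The next result is essentially known. For irreducibility, see \cite{Ish} when $n=1$, \cite{MS} when $\Gamma$ is abelian, and the discussion in \cite{Gao}. We give a proof using Mukai's diagonal argument, as in \cite{KLS}. Let $\cV$ be the tautological bundle on $H$, with fibres $R/J$.

\begin{prop}\label{prop:H}
The map $\mu$ is a submersion at the cyclic points of $\mu^{-1}(0)$, and these points form a principal $G$-bundle over $H$. The scheme $H$ is nonsingular and irreducible of dimension $2n$, and
\begin{equation}\label{eqn:canonical}
\omega_H\cong\det\big((\tau\cV)^\Gamma\big)\otimes\det(\cV^\Gamma)^{-1}.
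\end{equation}
\end{prop}

\begin{proof}
When the two points in Lemma~\ref{lem:complex} coincide, $d_1$ is the differential of $\mu$. The cyclic locus of $\mu^{-1}(0)$ is therefore nonsingular. In particular it is reduced, so $j$ vanishes on it identically. It thus parametrises ideals $J\in H$ together with an equivariant isomorphism $R/J\cong V$. Hence $H$ is nonsingular of pure dimension $2n-\chi(V,V)=2n$, and its tangent bundle is the middle cohomology of the complex of bundles associated to $\fg\to\MM\to\EE$.

For any representation $U$ of $\Gamma$ we have $U\otimes V\cong U^*\otimes V$, so $G$ acts trivially on $\det\Hom_\Gamma(U\otimes V,V)$. Only the last two summands of $\MM$ contribute to $\omega_H$, and this gives \eqref{eqn:canonical}.

We prove irreducibility by induction on $n$, the case $n=0$ being trivial. The unions of $n$ free orbits are dense in one connected component $H_1$. Suppose that a subscheme in $H$ is not supported at the origin. Its part at the origin is a limit of unions of free orbits by induction, and so is the remaining part by Fogarty's theorem for $X\setminus\{0\}$. It therefore lies in $H_1$. Any other component $H_2$ thus consists of subschemes supported at the origin, so $H_2$ is projective.

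Fix a point $z\in H$, represented by $(B',i',0)$, and let the other point in Lemma~\ref{lem:complex} vary over $H_2$. The spaces $\ker d_1/\operatorname{im}d_0$ form a bundle $\mathcal E_z$ of rank $2n$ on $H_2$, whose class in $K$-theory is independent of $z$. The element $(0,i',0)$ defines a section of $\mathcal E_z$. This section vanishes on a scheme over $H_2$ exactly when there is a module map $\xi$ with $\xi i=i'$ over that scheme. Such a map is surjective, hence an isomorphism. The zero scheme is therefore the reduced point $z$ if $z\in H_2$, and is empty if $z\in H_1$. So $c_{2n}(\mathcal E_z)$ has degree both $1$ and $0$, a contradiction.
\end{proof}

It follows that $f$ is a projective birational morphism from $H$ onto $Y$.

\section{Removing the unstable strata}\label{sec:strata}

We work over affine charts of $Y$. For $g=(g_1,\dots,g_n)\in(R^\Gamma)^n$, let $Y_g\subset Y$ be the affine open set of ideals $I$ for which $g$ is a basis of $R^\Gamma/I$, and put $H_g=f^{-1}(Y_g)$. Symmetrisation lifts each $h\in R^\Gamma$ to an invariant noncommutative polynomial, which we may evaluate on any $B$ to obtain an operator $h(B)$. Let $\MM_g\subset\MM$ be the affine open set on which $g_1(B)i,\dots,g_n(B)i$ is a basis of $V^\Gamma$. It is the nonvanishing locus of a semi-invariant of weight $\theta_0$. The sets $\MM_g$ cover the semistable locus of $\mu^{-1}(0)$, because $\gen$ is a module there. Hence $\mathfrak M_{\theta_0}$ is covered by the spectra of the rings
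\[
A_g=\CC[\mu^{-1}(0)\cap\MM_g]^G.
\]

\begin{thm}\label{thm:vanishing}
Restriction to the cyclic locus is an isomorphism $A_g\to H^0(H_g,\cO)$, and $H^q(H_g,\cO)=0$ for all $q>0$.
\end{thm}

By a \emph{slope function} we mean a ratio $\nu=\psi/\kappa$ of additive maps $\psi\colon K(\Gamma)\to\mathbb R^e$ and $\kappa\colon K(\Gamma)\to\mathbb R$, where $\kappa$ is positive on nonzero representations and $\mathbb R^e$ is ordered lexicographically. A nonzero quiver representation $M$ is \emph{semistable} if $\nu(M')\leq\nu(M)$ for all nonzero proper subrepresentations $M'$, and \emph{stable} if these inequalities are strict. Every nonzero $M$ has a largest quotient of minimal slope, its \emph{last Harder--Narasimhan factor}. This is the unique semistable quotient $M\to M''$ such that all nonzero quotients of the kernel have slope greater than $\nu(M'')$.

By Proposition~\ref{prop:key}, we may fix $\nu$ such that
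\begin{equation}\label{eqn:positive}
\chi(M,M)>0\quad\text{for every semistable module $M$ with $M^\Gamma=0$.}
\end{equation}
List the classes $u_1,\dots,u_m$ of the nonzero $\Gamma$-subrepresentations of $V$ without invariants, in order of increasing slope, and for equal slopes in order of decreasing dimension. Let $U_k\subset\MM_g$ be the open set on which the quiver representation $V/\gen$ has no quotient of class $u_1,\dots,u_k$. Then $U_0=\MM_g$. Since $V/\gen$ has no invariants on $\MM_g$, the set $U_m$ is the cyclic locus. The stratum $S_k=U_{k-1}\setminus U_k$ consists of the points at which the last Harder--Narasimhan factor of $V/\gen$ has class $u_k$. At such a point there is no other quotient of that class.

Fix $k$, and choose a $\Gamma$-invariant decomposition $V=V'\oplus V''$ with $V''$ of class $u_k$. Let $\lambda\colon\CC^*\to G$ act with weight $0$ on $V'$ and weight $-1$ on $V''$. Its weights on $\fg$, $\MM$ and $\EE$ lie in $\{-1,0,1\}$, and we denote weight spaces by subscripts. The stabiliser $P\subset G$ of $V'$ has Lie algebra $\fg_{\geq0}$. The space $\MM_{\geq0}$ consists of the points for which $B$ preserves $V'$ and $i\in V'$.

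\begin{lem}\label{lem:stratum}
The set $T=\MM_{\geq0}\cap U_{k-1}$ has the form $T_0\times\MM_1$ with $T_0$ open in $\MM_0$. The action map $G\times_PT\to U_{k-1}$ is a closed immersion with image $S_k$.
\end{lem}

\begin{proof}
A point of $\MM_{\geq0}$ lies in $T$ if and only if it lies in $\MM_g$, the quotient $V''$ is semistable, and all nonzero quotients of $V'/\gen$ have larger slope than $V''$. These conditions depend only on the component in $\MM_0$.

The action map is proper, being a base change of $G\times_P\MM_{\geq0}\to\MM$. It is injective because the quotient of class $u_k$ is unique. The kernel of its differential at a point of $T$ is the space of quiver homomorphisms $V'/\gen\to V''$, which is zero by comparison of slopes.
\end{proof}

Let $\mathcal K=\wedge^\bullet\EE^*\otimes\cO_\MM$ be the Koszul complex of $\mu$, placed in nonpositive degrees.

\begin{lem}\label{lem:local}
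We have $R\Gamma_{S_k}(U_{k-1},\mathcal K)^G=0$.
\end{lem}

\begin{proof}
If $S_k$ misses $\mu^{-1}(0)$, then $\mathcal K$ is exact near $S_k$ and there is nothing to prove. Otherwise, at a point of $T\cap\mu^{-1}(0)$ the quotient $V''$ is a semistable module without invariants. Hence $\chi(V'',V'')>0$ by \eqref{eqn:positive}. We show that in this case the vanishing holds for each term of $\mathcal K$.

Let $\mathcal N$ be the normal bundle of the nonsingular subvariety $S_k$. Its rank is $c=\dim\MM_{-1}-\dim\fg_{-1}$. The only nonzero local cohomology sheaf of $\cO$ along $S_k$ is in degree $c$, and it has an exhaustive increasing filtration with factors $\Sym^l\mathcal N\otimes\det\mathcal N$ for $l\geq0$. It is therefore enough to prove that $H^*(S_k,\mathcal F)^G=0$ for
\[
\mathcal F=\wedge^p\EE^*\otimes\Sym^l\mathcal N\otimes\det\mathcal N .
\]
The restriction $\mathcal N|_T$ is a quotient of $\MM_{-1}\otimes\cO_T$. The weights of $\lambda$ on $\wedge^p\EE^*$ are at most $\dim\EE_{-1}$, and functions on $\MM_1$ have nonpositive weights. Pushing forward along the affine morphism $T\to T_0$, we see that all weights on $H^*(T,\mathcal F|_T)$ are at most
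\[
\dim\EE_{-1}-\dim\MM_{-1}+\dim\fg_{-1}=\chi(V',V'')=-\chi(V'',V'')<0.
\]
The first equality uses $(V'')^\Gamma=0$, and the second uses $\chi(V,-)=0$.

By Lemma~\ref{lem:stratum}, $H^*(S_k,\mathcal F)^G$ is the group cohomology of $P$ with coefficients in $R\Gamma(T,\mathcal F|_T)$. The unipotent radical of $P$ is the vector group $\fg_1$. Its cohomology is filtered by subquotients of $\wedge^\bullet\fg_1^*\otimes H^*(T,\mathcal F|_T)$, which again has only negative weights. So there are no invariants under the Levi subgroup, which contains $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Lemma~\ref{lem:local} for $k=1,\dots,m$ shows that restriction is a quasi-isomorphism
\[
R\Gamma(\MM_g,\mathcal K)^G\longrightarrow R\Gamma(U_m,\mathcal K)^G.
\]
Since $\MM_g$ is affine, the source has no cohomology in positive degrees, and its cohomology in degree zero is $A_g$. By Proposition~\ref{prop:H}, the complex $\mathcal K|_{U_m}$ resolves the structure sheaf of a principal $G$-bundle over $H_g$. The target is therefore $R\Gamma(H_g,\cO)$.
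\end{proof}

\section{Punctual Hilbert schemes for quotient singularities}

It remains to compare $A_g$ with $\CC[Y_g]$. As in \cite{CY}, we use Lusztig's form of the Le Bruyn--Procesi theorem; see \cite[Theorem~1.3]{Lus} and \cite[Theorem~2.1]{CY}. It concerns the action on the representation space of a quiver of the general linear groups at a subset of the vertices. The invariant ring is generated by the traces of cycles within that subset, together with the matrix entries of paths whose two endpoints lie outside it.

\begin{lem}\label{lem:generation}
Pullback along $f$ is an isomorphism $\CC[Y_g]\to H^0(H_g,\cO)$.
\end{lem}

\begin{proof}
The map is injective because $f$ is dominant and $Y$ is reduced. Write $G=\GL(V^\Gamma)\times G'$, and fix a basis of $V^\Gamma$. Let $\MM'\subset\MM$ be the closed subscheme on which $g_1(B)i,\dots,g_n(B)i$ is this basis. Then $\MM_g\cong\GL(V^\Gamma)\times\MM'$, so reductivity and Theorem~\ref{thm:vanishing} give surjections
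\[
\CC[\MM]^{G'}\longrightarrow\CC[\MM']^{G'}=\CC[\MM_g]^G\longrightarrow A_g\cong H^0(H_g,\cO).
\]
Thus $H^0(H_g,\cO)$ is generated by traces of cycles, and by matrix entries in the basis $g$ of paths with endpoints in $\{0,\infty\}$.

The trace of a cycle is a regular function on all of $H$. The composition $H\to Y\to\Sym^n(X)$ is proper and birational with normal target, so this function is pulled back from $\Sym^n(X)$, and hence from $Y$.

A path that uses $j$ vanishes on $H$. Any other nontrivial path with endpoints in $\{0,\infty\}$ acts as multiplication by some $h\in R^\Gamma$, possibly preceded by $i$. Its entries at $J\in H_g$ are the coordinates of the elements $hg_k$, or of $h$, in the basis $g$ of $R^\Gamma/J^\Gamma$. These are regular functions on $Y_g$.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:H}, the morphism $f\colon H\to Y$ is a projective resolution. Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:generation} give $Rf_*\cO_H=\cO_Y$, which proves (i). In \eqref{eqn:canonical}, the bundle $(\tau\cV)^\Gamma$ is generated by the global sections $(\tau R)^\Gamma$, while $\cV^\Gamma$ is pulled back from $Y$. This proves (ii). The isomorphisms $A_g\cong H^0(H_g,\cO)\cong\CC[Y_g]$ agree on overlaps, because they are induced by the morphisms from $H$. They glue to give (iii).

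For (iv), suppose first that $I$ is smoothable. Then $I=J^\Gamma$ for some $J\in H$. Since $J\subset\widehat I$, the representation $R/\widehat I$ is a quotient of $V$, as required.

Conversely, suppose that the multiplicity bounds hold. Then $V\cong R/\widehat I\oplus N$ for some representation $N$, and $N^\Gamma=0$ because $I$ has colength $n$. Let $B$ be multiplication on $R/\widehat I$ and zero on $N$, and put $i=1$ and $j=0$. This is a point $p$ of $\mu^{-1}(0)\cap\MM_g$, where $g$ is any basis of $R^\Gamma/I$. For $h\in R^\Gamma$, the coordinates of $h(B)i$ in the basis $g_k(B)i$ are elements of $A_g$. Their values at $p$ are the coordinates of $h$ in $R^\Gamma/I$. Since $A_g\cong\CC[Y_g]$, they take the same values at some point $I'\in Y_g$. Hence $I=I'$, and $I$ is smoothable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
The analytic germ of $\Hilb^{[n]}(S)$ at a subscheme is the product of the germs of the Hilbert schemes at its connected components. Each factor depends only on the germ of $S$ at the relevant point, and the identification matches the loci of distinct nonsingular points. So every germ of $\Hilb^{[n]}_{\sm}(S)$ is a product of germs covered by Theorem~\ref{thm:main}(i). Such a product is normal with rational singularities, and rational singularities are Cohen--Macaulay.
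\end{proof}

\begin{remarks}
\begin{enumerate}
\item The ideal $\widehat I$ consists of those $r\in R$ for which the $\Gamma$-average of every multiple of $r$ lies in $I$. Hence Theorem~\ref{thm:main}(iv) says that $I$ is smoothable if and only if, for every irreducible $\rho$, the linear map
\[
(R\otimes\rho^*)^\Gamma\longrightarrow\Hom_{\CC}\big((R\otimes\rho)^\Gamma,\,R^\Gamma/I\big)
\]
given by multiplication and contraction has rank at most $n\dim\rho$.
\item For $\Gamma\subset\SL(2,\CC)$ the criterion holds for every $I$, by the argument of \cite[Appendix~A]{CGGS}. Indeed, let $\rho$ be a nontrivial irreducible representation, viewed as a module with $B=0$. It is neither a submodule nor a quotient of $R/\widehat I$, so $\chi(R/\widehat I,\rho)\leq0$ by \eqref{eqn:Serre}. Thus $[V]-[R/\widehat I\,]$ is a dominant element of the finite root lattice, and so has nonnegative coefficients. This recovers the irreducibility of the Hilbert scheme, while \eqref{eqn:canonical} shows that $f$ is crepant.
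\end{enumerate}
\end{remarks}

\section{Two failures of normality}

\begin{proof}[Proof of Proposition~\ref{prop:limits}(i)]
Here $X\subset\CC^{d+1}$ is the cone over the rational normal curve $D\subset\PP^d$. The subschemes of length two supported at the vertex form a copy of $\PP^d$, and all other subschemes of length two are smoothable. Since $d\geq4$, this $\PP^d$ is an irreducible component of $\Hilb^{[2]}(X)$. By the local product structure, the closure $W$ of the locus
\[
\{\xi\sqcup\{z\}\mid \xi\in\PP^d,\ z\in X\setminus\{0\}\}
\]
is an irreducible component of $\Hilb^{[3]}(X)$. Let $\widetilde W\subset W\times D$ be the closure of the graph of $\xi\sqcup\{z\}\mapsto[z]$. It is proper and birational over $W$.

Choose distinct points $[p],[q]\in D$. Let $\Pi$ be the plane spanned by $p$ and $q$, and let $Z\subset X$ be the first-order neighbourhood of the origin in $\Pi$. Let $\xi$ be the tangent vector in the direction $p$. In the coordinates $u,v$ dual to $p,q$, the scheme $\xi\sqcup\{tq\}$ has ideal $(u^2,uv,v(v-t))$, so it tends to $Z$ as $t\to0$. Thus $(Z,[q])\in\widetilde W$, and by symmetry $(Z,[p])\in\widetilde W$.

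On the other hand, for every $(Z',[z])\in\widetilde W$ some two-dimensional linear subspace contains both $Z'$ and $z$, since this closed condition holds on the graph. For $Z'=Z$ the subspace must be $\Pi$, and $\PP(\Pi)\cap D=\{[p],[q]\}$. The fibre of $\widetilde W\to W$ over $Z$ therefore consists of exactly two points. By Zariski's main theorem, $W$ is not normal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}(ii)]
Consider the following tree of smooth rational curves. A $(-5)$-curve $E_0$ meets two $(-2)$-curves $E_1,E_2$, and each of $E_1,E_2$ meets two further $(-2)$-curves. Let $E'$ be the sum of these four end curves. The cycle $Z=E_0+2E_1+2E_2+E'$ has degree $-1$ on $E_0,E_1,E_2$ and degree $0$ on the end curves. The tree is therefore negative definite, and it is the exceptional locus of the minimal resolution of a normal surface $S\subset\CC^N$ with one singular point, at the origin. The cycle $Z$ is the fundamental cycle, with $Z^2=-5$ and $K\cdot Z=3$, so the singularity is rational by Artin's criterion~\cite{Art}. It is log canonical because $K+E_0+E_1+E_2+\frac12E'$ has degree zero on every exceptional curve.

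For a rational singularity, the maximal ideal generates $\cO(-Z)$ on the resolution \cite{Art}, and its blow-up is normal \cite[Proposition~8.1]{Lip}. The map from the resolution to this blow-up has connected fibres and contracts only the end curves. It therefore maps $E_1$ and $E_2$ isomorphically onto disjoint lines $\ell_1,\ell_2\subset\PP^{N-1}$.

For $a=1,2$, choose analytic coordinates $(s_a,t_a)$ at a general point of $E_a=\{t_a=0\}$. In these coordinates the resolution is given by $t_a^2\phi_a(s_a,t_a)$, where $s_a\mapsto[\phi_a(s_a,0)]$ parametrises an open subset of $\ell_a$. For small $s_1,s_2,t$ and $\frac12<|c|<2$, the vector
\[
w=c^2\phi_2(s_2,ct)-\phi_1(s_1,t)
\]
is nonzero. Let $\Phi(s_1,s_2,t,c)$ be the subscheme $\{r(r-t^2)=0\}$ of the parametrised line $r\mapsto t^2\phi_1(s_1,t)+rw$. For $t\neq0$ it consists of the two points of $S$ with coordinates $(s_1,t)$ and $(s_2,ct)$. Thus $\Phi$ is a holomorphic map to $\Hilb^{[2]}_{\sm}(S)$ that is injective on $\{t\neq0\}$. For $t=0$ it is the tangent vector $[w]$ at the origin. Since $\ell_1$ and $\ell_2$ are disjoint, this determines, and is determined by, $(s_1,s_2,c^2)$. In particular, $\Phi$ has finite fibres.

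If the fourfold $\Hilb^{[2]}_{\sm}(S)$ were normal, then $\Phi$ would be open. Disjoint neighbourhoods of $(0,0,0,1)$ and $(0,0,0,-1)$ would then have images that meet in a nonempty open set. This contradicts injectivity on $\{t\neq0\}$.
\end{proof}

\appendix

\section{Positivity of the Euler form on semistable modules}\label{sec:app}

\subsection{The key statement}
This appendix supplies the slope function used in Section~\ref{sec:strata}.

\begin{prop}\label{prop:key}
For every small finite subgroup $\Gamma\subset\GL(2,\CC)$, there is a slope function such that $\chi(M,M)>0$ for every semistable module $M$ with $M^\Gamma=0$.
\end{prop}

For $\Gamma\subset\SL(2,\CC)$ any slope function works. In general semistability is needed: if $\Gamma$ is the group of scalars of order $d\geq5$, then a suitable character twist $M$ of $R/(x^2,y^2)$ has $M^\Gamma=0$ and $\chi(M,M)=-1$.

We first construct a slope function for $\Gamma_0=\Gamma\cap\SL(2,\CC)$, and then refine it. Passing through $\Gamma_0$ to reach cyclic stabilisers is a device of Ishii and Ueda~\cite{IU}. Here the parameter is chosen so as to contract exactly those exceptional curves that have a nontrivial generic stabiliser.

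\subsection{Stable modules for the Kleinian subgroup}
We recall the McKay correspondence for $\Gamma_0$, allowing this group to be trivial. The Euler form $(-,-)$ of $\Gamma_0$ is the Cartan form of an extended Dynkin diagram. It is even, symmetric and positive semi-definite, and its radical is spanned by the regular representation $\delta$.

The surface $\Sigma=\Gamma_0\text{-}\Hilb(\CC^2)$ is the minimal resolution of $\CC^2/\Gamma_0$. Write $O_z$ for the $\Gamma_0$-module of class $\delta$ attached to $z\in\Sigma$. Regard each nontrivial irreducible representation $\sigma$ of $\Gamma_0$ as a module with $B=0$. Then the exceptional curves are the loci $E_\sigma=\{z\mid\Hom(\sigma,O_z)\neq0\}$, and they meet according to the Dynkin diagram \cite{CB}. Moreover, there is a derived equivalence between $\Sigma$ and $[\CC^2/\Gamma_0]$ that sends the skyscraper sheaf at $z$ to $O_z$ \cite{KV}.

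The cyclic group $C=\Gamma/\Gamma_0$ acts on $\Sigma$. Since $\Gamma$ is small, the action is free away from the fibre over the origin. Let $F$ be the set of those $\sigma$ for which some nontrivial element of $C$ fixes $E_\sigma$ pointwise. We view $F$ as a subdiagram of the Dynkin diagram.

\begin{lem}\label{lem:F}
Each connected component of $F$ has type $A$. An element of $C$ that preserves a component fixes each of its vertices.
\end{lem}

\begin{proof}
No nontrivial element of $C$ fixes two adjacent curves pointwise, since it would act trivially on the tangent space at their intersection.

Let $E,E'$ be curves indexed by $F$ that meet at $p$, and let $c'\neq1$ fix $E'$ pointwise. Then $c'$ preserves $E$, acts nontrivially on it, and fixes $p$. The stabiliser of $E$ acts on $E\cong\PP^1$ through a cyclic group, whose nontrivial elements all have the same two fixed points. Hence $p$ is one of these two points. It follows that $E$ has at most two neighbours in $F$, and that the stabiliser of $E$ preserves each of them.

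So each component is a chain, and no element reverses a chain of odd length greater than one. An element that reverses a chain of even length exchanges two adjacent curves $E,E'$. As it commutes with $c'$, the element $c'$ would fix both curves pointwise, which is impossible.
\end{proof}

Define $\zeta\colon K(\Gamma_0)\to\mathbb Z$ by $\zeta(\delta)=0$, together with $\zeta(\sigma)=0$ for $\sigma\in F$ and $\zeta(\sigma)=-1$ for nontrivial $\sigma\notin F$. Define $\kappa\colon K(\Gamma_0)\to\mathbb R$ by assigning a positive number to each $C$-orbit of irreducible representations, where these numbers are linearly independent over $\mathbb Q$. The slope function $\nu_0=\zeta/\kappa$ is $C$-invariant. For non-isomorphic stable $\Gamma_0$-modules $N,N'$ of the same slope, \eqref{eqn:Serre} gives
\begin{equation}\label{eqn:Cartan}
(N,N)=2-\ext^1(N,N),\qquad (N,N')=-\ext^1(N,N').
\end{equation}

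\begin{lem}\label{lem:Kleinian}
\begin{enumerate}
\item[(i)] The stable $\Gamma_0$-modules of a given slope $s\neq0$ form at most one $C$-orbit, and $\sum_{N}\ext^1(N,N')\leq1$, where $N$ runs over this orbit and $N'$ is any member of it.
\item[(ii)] The stable $\Gamma_0$-modules of slope $0$ fall into finite \emph{blocks}, which are permuted by $C$, with no extensions between different blocks. Each block has the following properties.
\begin{enumerate}
\item[(a)] It can be indexed as $\{N_t\mid t\in\mathbb Z/k\}$ for some $k\geq1$, in such a way that $\ext^1(N_t,N_{t'})$ is the number of signs for which $t'=t\pm1$.
\item[(b)] We have $\dim N_0^{\Gamma_0}=1$, and $N_t^{\Gamma_0}=0$ for $t\neq0$.
\item[(c)] An element of $C$ that preserves the block fixes each $N_t$.
\end{enumerate}
All but finitely many blocks have $k=1$ and trivial stabiliser.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The classes of these modules lie in the hyperplane $\zeta=s\kappa$. It does not contain $\delta$, so the form is positive definite on it. The classes are linearly independent. Indeed, write a relation as an equality of two nonnegative combinations with disjoint supports. The common value has nonpositive square by \eqref{eqn:Cartan}, so it is zero, and then all coefficients vanish.

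For two such modules, the integral class $\zeta(N')[N]-\zeta(N)[N']$ is killed by $\kappa$. By the choice of $\kappa$, the sum of its $C$-translates is zero. Linear independence now forces $N$ and $N'$ to lie in one orbit. Finally, the matrix \eqref{eqn:Cartan} is even and positive definite, so it is the Cartan matrix of a union of ADE diagrams. Some vertex has valency at most one, and by transitivity they all do.

(ii) A proper submodule of $O_z$ has no invariants, so $O_z$ is semistable of slope $0$. Let $N$ be stable of slope $0$. By the derived equivalence, $\Ext^*(N,O_z)\neq0$ for some $z$. Since $(N,O_z)=0$, either $\Hom(N,O_z)$ or $\Ext^2(N,O_z)=\Hom(O_z,N)^*$ is nonzero. Hence $N$ is a Jordan--H\"older factor of $O_z$, and it suffices to find these factors.

A proper submodule of $O_z$ has $\zeta=0$ exactly when all its irreducible constituents lie in $F$. Such a submodule is supported at the origin, so it is an iterated extension of the stable modules $\sigma\in F$. It follows that $O_z$ is stable when $z\notin\bigcup_{\sigma\in F}E_\sigma$. We take each such $O_z$ as a block with $k=1$. By the definition of $F$, only finitely many of these points $z$ have nontrivial stabiliser.

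For the remaining $z$, the quotient $N$ of $O_z$ by its largest proper submodule with $\zeta=0$ is stable. Its class is $\delta-\vartheta$, where $\vartheta\neq0$ is a nonnegative combination of elements of $F$. By \eqref{eqn:Cartan} we have $(\vartheta,\vartheta)\leq2$, and $(\vartheta,\sigma)\geq0$ for all $\sigma\in F$. So $\vartheta$ is the highest root of a component $F'$ of $F$, which by Lemma~\ref{lem:F} is the sum of its vertices. Every component arises, by taking $z$ on one of its curves. Since $(N,N)=2$, \eqref{eqn:Cartan} also shows that $N$ is determined by $F'$. We take $N_0=N$ together with the modules $\sigma\in F'$ as a block. The remaining assertions follow from \eqref{eqn:Cartan} and Lemma~\ref{lem:F}.
\end{proof}

\subsection{Passing to $\Gamma$, and the case of nonzero slope}
We regard $\zeta$, $\kappa$ and $\nu_0$ as functions on $K(\Gamma)$ by restriction. By uniqueness of Harder--Narasimhan filtrations, a $\Gamma$-module is $\nu_0$-semistable if and only if its restriction is. Together with zero, the semistable $\Gamma$-modules of slope $s$ form an abelian category $\cW_s$ of finite length, which is closed under extensions and under $\tau$.

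Since $C$ is cyclic, with character group generated by $\wedge^2L$, Clifford theory describes the simple objects of $\cW_s$ as follows. Each restricts to the sum, without multiplicities, of a $C$-orbit of stable $\Gamma_0$-modules; we say that it lies \emph{over} the members of this orbit. If $N$ has stabiliser $C_N$, then $\Ind_{\Gamma_0}^\Gamma N$ is the sum of $|C_N|$ distinct simple objects. These are the simple objects over $N$, and they form one $\tau$-orbit. So if $a$ lies over $N$, adjunction gives
\begin{equation}\label{eqn:Clifford}
\sum_{b\text{ over }N'}\ext^1(a,b)=\sum_{N''\in C\cdot N}\ext^1(N'',N').
\end{equation}
For simple objects $a,b$ of $\cW_s$, call $b$ a \emph{successor} of $a$ with multiplicity $\ext^1(a,b)$. Write $e_a$ for the function on simple objects that is $1$ at $a$ and $0$ elsewhere. By \eqref{eqn:Serre},
\begin{equation}\label{eqn:simples}
\chi(a,b)=e_a(b)-\ext^1(a,b)+e_{\tau a}(b),\qquad \ext^1(a,b)=\ext^1(b,\tau a).
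\end{equation}

\begin{lem}\label{lem:nonzero}
If $s\neq0$, then $\chi(M,M)>0$ for every nonzero $M\in\cW_s$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Kleinian}(i) and \eqref{eqn:Clifford}, the simple objects form one $\tau$-orbit, and each has at most one successor. Let $m_a$ be the multiplicity of $a$ in $M$. If there are no successors, then $\chi(M,M)\geq\sum m_a^2>0$. Otherwise the successor map $\alpha$ satisfies $\alpha^2=\tau$ by \eqref{eqn:simples}, so it is a permutation, and
\[
\chi(M,M)=\frac12\sum_a(m_a-m_{\alpha a})^2+\sum_am_am_{\alpha^2a}.
\]
If the first sum vanishes, then the second equals $\sum m_a^2>0$.
\end{proof}

\subsection{The simple objects of slope zero}
Fix a block $\{N_t\mid t\in\mathbb Z/k\}$. Let $\cB_t$ be the set of simple objects of $\cW_0$ over $N_t$, and put $\cB=\bigcup_t\cB_t$. By Lemma~\ref{lem:Kleinian}(c), the sets $\cB_t$ are disjoint $\tau$-orbits of the same size. By (b) and Frobenius reciprocity, exactly one member $o$ of $\cB$ has nonzero $\Gamma$-invariants. As the block runs over representatives of the $C$-orbits, the sets $\cB$ partition the simple objects, and different sets are orthogonal for $\chi$. All but finitely many of them are $\{o\}$. In particular, \emph{only finitely many simple objects of $\cW_0$ have no invariants}.

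\begin{lem}\label{lem:permutations}
There are commuting permutations $\alpha,\beta$ of $\cB$, with $\alpha\beta=\tau$, such that the successors of each $a\in\cB$ are $\alpha a$ and $\beta a$, counted with multiplicity. Each of $\alpha$ and $\beta$ is transitive on $\cB$.
\end{lem}

\begin{proof}
By (a) and \eqref{eqn:Clifford}, each $a\in\cB_t$ has two successors, one in $\cB_{t+1}$ and one in $\cB_{t-1}$. The successor relation is $\tau$-invariant, and any $\tau$-equivariant map between two of the sets $\cB_t$ is bijective. We use the second identity of \eqref{eqn:simples} in each of three cases.

If $k\geq3$, let $\alpha a$ be the successor in $\cB_{t+1}$. The other successor is then $\beta a=\tau\alpha^{-1}a$.

If $k=2$, choose $\tau$-equivariant maps $\alpha_0,\beta_0\colon\cB_0\to\cB_1$ that give the two successors. Extend them to $\cB_1$ by $\alpha=\tau\beta_0^{-1}$ and $\beta=\tau\alpha_0^{-1}$.

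If $k=1$, the successors are given by $\alpha=\tau^p$ and $\beta=\tau^q$, where $\{p,q\}=\{1-p,1-q\}$ modulo $|\cB|$. So $p+q\equiv1$, or else $2p\equiv2q\equiv1$. In the latter case $|\cB|$ is odd and $p\equiv q$, so again $p+q\equiv1$.

By symmetry, it suffices to prove transitivity for $\alpha$. Suppose that an $\alpha$-orbit $\Omega$ misses $o$, and put $M=\bigoplus_{a\in\Omega}a$, so that $M^\Gamma=0$. The set $\beta\Omega=\tau\Omega$ is also an $\alpha$-orbit.

Suppose that $\tau\Omega=\Omega$. Then $\chi(M,M)=0$ by \eqref{eqn:simples}. Also $\tau M\cong M$, so the character of $M$ vanishes outside $\Gamma_0$. Since $\det(1-\gamma)>0$ for $1\neq\gamma\in\Gamma_0$, formula \eqref{eqn:Euler} shows that the character vanishes at every $\gamma\neq1$. So $M$ is a multiple of the regular representation, contrary to $M^\Gamma=0$.

Suppose instead that $\tau\Omega$ is disjoint from $\Omega$. Then $\Ext^2(M,M)=0$, so the scheme of module structures on the representation $M$ is nonsingular at $M$. Consider King's moduli space \cite{King}, whose points are the semisimple objects of $\cW_0$ of class $[M]$. By Luna's slice theorem~\cite{Lun}, near $M$ it is \'etale locally isomorphic to $\Ext^1(M,M)/\!\!/\Aut(M)$. Now $\Ext^1(M,M)$ is the space of representations of an oriented cycle with dimension vector $(1,\dots,1)$, so this quotient is a line. But the moduli space is finite, because only finitely many simple objects have no invariants. This is again a contradiction.
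\end{proof}

\begin{cor}\label{cor:list}
The simple objects of $\cW_0$ without invariants have linearly independent classes in $K(\Gamma)$. They can be listed as $b_1,\dots,b_r$ in such a way that $\beta b_p\notin\{b_p,\dots,b_r\}$ for every $p$.
\end{cor}

\begin{proof}
By \eqref{eqn:simples}, the matrix of $\chi$ on $\cB$ is that of $(1-\alpha)(1-\beta)$. The two permutations commute and are transitive, so the kernel consists of the constant vectors. The coefficients of a linear relation are therefore constant on each $\cB$. If the relation does not involve $o$, they vanish. For the ordering, list the members of each $\cB\setminus\{o\}$ as $\beta^{-1}o,\beta^{-2}o,\dots$, and concatenate these lists.
\end{proof}

\subsection{Proof of the key statement}
Choose additive maps $\psi_p\colon K(\Gamma)\to\mathbb Q$ with $\psi_p(b_p)=1$ and $\psi_p(b_q)=0$ for $q\neq p$. We show that
\[
\nu=(\zeta,\psi_1,\dots,\psi_r)/\kappa
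\]
has the required property.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $M$ be $\nu$-semistable with $M^\Gamma=0$. Then $M$ is $\nu_0$-semistable, and by Lemma~\ref{lem:nonzero} we may assume that $M\in\cW_0$. From now on, composition factors, tops and socles are taken in $\cW_0$.

Let $b=b_p$ be the first member of the list that occurs in $M$. All composition factors of $M$ lie in $\Lambda=\{b_p,\dots,b_r\}$, and $\beta b\notin\Lambda$. For $q>p$ we have $\nu(b_q)<\nu(M)$, so $b_q$ is not a quotient of $M$. The top of $M$ is therefore a sum of copies of $b$.

Let $l$ be maximal such that $b,\alpha b,\dots,\alpha^lb$ all lie in $\Lambda$. Since the $\alpha$-orbit of $b$ contains $o$, the number $l$ is finite and these objects are distinct. We claim that for $0\leq k\leq l$ there is a uniserial object $Q_k$ with factors $b,\alpha b,\dots,\alpha^kb$, read from top to socle. For any such object, the sum of the terms \eqref{eqn:simples} telescopes to
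\begin{equation}\label{eqn:telescope}
\chi(Q_k,-)=e_b-e_{\alpha^{k+1}b}-e_{\beta b}+e_{\tau\alpha^kb}.
\end{equation}
On simple objects we have $\hom(Q_k,-)=e_b$ and $\ext^2(Q_k,-)=\hom(-,\tau Q_k)=e_{\tau\alpha^kb}$. Hence
\begin{equation}\label{eqn:extQ}
\ext^1(Q_k,-)=e_{\alpha^{k+1}b}+e_{\beta b}.
\end{equation}
Start with $Q_{-1}=0$ and $Q_0=b$. For $k<l$, put $c=\alpha^{k+1}b$, and use \eqref{eqn:extQ} to choose a nonsplit extension $0\to c\to Q_{k+1}\to Q_k\to0$. Since $c\neq\alpha^kb$ and $c\neq\beta b$, we have $\Ext^1(Q_{k-1},c)=0$. So the extension remains nonsplit over the socle of $Q_k$, and $Q_{k+1}$ is uniserial. This proves the claim.

By \eqref{eqn:extQ}, we have $\Ext^1(Q_l,c)=0$ for all $c\in\Lambda$. Thus $Q_l$ is the projective cover of $b$ among the objects with factors in $\Lambda$, and $M$ is a quotient of a sum of copies of $Q_l$. Adding the images of these copies one at a time filters $M$ by quotients of $Q_l$, that is, by objects $Q_k$. Let $m_k$ be the number of occurrences of $Q_k$ in this filtration. For $0\leq k\leq l+1$, the object $\alpha^kb$ occurs in $M$ with multiplicity $m_k+\dots+m_l$, while $\beta b$ does not occur. Therefore \eqref{eqn:telescope} gives $\chi(Q_k,M)\geq m_0+\dots+m_k$, and so
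\[
\chi(M,M)=\sum_{k=0}^lm_k\,\chi(Q_k,M)\geq\sum_{k=0}^lm_k^2>0.\qedhere
\]
\end{proof}

\end{document}
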